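\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\UU}{\mathrm{U}(2)}
\newcommand{\On}{\mathcal{O}(-n)}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{An elementary construction of $\SU$-invariant\\ 4-dimensional expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract:}\end{center}
Donovan constructed two- and three-parameter families of complete $\SU$-invariant expanding gradient Ricci solitons on $\R^4$ and on the line bundles $\On$, each member being either asymptotically conical or Einstein and asymptotically hyperbolic. We give a short, self-contained proof of this theorem. A single differential inequality, valid for Einstein and non-Einstein solutions alike, replaces the stability and centre manifold analysis. It also describes the families by explicit inequalities that need to be checked at only one time.

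\section{Introduction}

An expanding gradient Ricci soliton is a Riemannian manifold $(M,g)$ with a potential $u\in C^\infty(M)$ for which, after rescaling,
\begin{equation}\label{soliton}
\Ric(g)+\Hess u=-g.
\end{equation}
We call the soliton Einstein when $u$ is constant. Non-Einstein expanders are the natural models for a Ricci flow that emerges from a cone. We call one \emph{asymptotically conical} if the complement of a compact set can be identified with the end of a cone $g_C=d\rho^2+\rho^2h$ over a closed manifold so that, after adding a constant to $u$,
\begin{equation}\label{AC}
u=-\rho^2/2\qquad\text{and}\qquad|\nabla_{g_C}^l(g-g_C)|_{g_C}=O(\rho^{-2-l})\quad\text{for all }l\geq0.
\end{equation}
This is Definition 1.2 of \cite{Der} for the metric $2g$, with a quadratic rate of convergence.

Many expanders have been found by imposing enough symmetry to turn (\ref{soliton}) into ordinary differential equations. In dimension four, these include Bryant's rotationally symmetric solitons (see \cite{Chow}), the $\UU$-invariant K\"ahler solitons of \cite{Cao} and \cite{FIK}, and the warped products of \cite{GK,BDGW,NW}. Donovan \cite{Don} treated the smaller group $\SU$, acting on $\R^4$ or on the complex line bundle $\On$ of degree $-n$ over $\mathbb{CP}^1$. Our purpose is to give a simpler proof of his Theorem 1.1, which we obtain in the following slightly stronger form.

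\begin{theorem}\label{main}
Let $M$ be $\R^4$ or $\On$ with $n\geq1$. Put $d=3$ if $M=\R^4$ or $n\in\{1,2,4\}$, and $d=2$ otherwise. Then $M$ carries a $d$-parameter family $\Omega$ of complete $\SU$-invariant solutions of (\ref{soliton}), which are $\UU$-invariant when $d=2$, with the following properties.
\begin{enumerate}
\item The Einstein members form a $(d-1)$-parameter family. Their sectional curvatures tend to $-1/3$ at infinity, and the volume of the tube of radius $t$ about the singular orbit is asymptotic to a positive multiple of $e^{\sqrt3t}$, as in hyperbolic space.
\item All other members are asymptotically conical. In particular, hyperbolic volume growth characterizes the Einstein members.
\item $\Omega$ is a relatively open subset of a closed half-space in $\R^d$, and the Einstein members are those on the boundary hyperplane. No isometry class occurs more than six times.
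\end{enumerate}
\end{theorem}

\begin{remark}
We recover the whole of the families in \cite{Don} (see Remark \ref{same}). There, the Einstein and non-Einstein families are shown to be open separately. Part 3 adds that the non-Einstein solitons fill a one-sided neighbourhood of each Einstein member.
\end{remark}

The proof in \cite{Don} first studies two reduced systems by proving that their solutions are monotone in a parameter. It then perturbs the known $\UU$-invariant Einstein metrics by linearizing at a critical point. The non-Einstein solutions tend to a degenerate critical point, which is treated with a change of time variable and a four-dimensional centre manifold.

Our argument uses none of these steps. For a metric $dt^2+\sum f_i(t)^2\omega_i^2$, put $R_i=f_i/(f_jf_k)$ and $N_i=-R_i'/R_i$. With $\xi$ denoting the weighted mean curvature of the orbits, the soliton equation gives
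\[
N_i'+\xi N_i\geq1-6R_i^2.
\]
Hence, \emph{once $R_i$ is decreasing and below $1/\sqrt6$, it decreases forever}, whatever $\xi$ and the other two ratios do. We define $\Omega$ by asking that this happen for all three indices. The condition is visibly open, and completeness and the asymptotics follow from it by means of an integrating factor.

The variables, the parameters and the symmetric solutions that we perturb are those of \cite{Don}, which builds on \cite{But}. Preserved inequalities are a standard tool in cohomogeneity one; see for example \cite{Chi,Wink}. The closest precedent we know for our criterion is Wang's extension lemma for $\SU$-invariant Einstein metrics \cite{Wang}, which uses Gr\"onwall estimates and applies to metrics sufficiently close to hyperbolic space. The idea that a cosmological constant eventually dominates sufficiently small Bianchi IX curvature is familiar from Wald's work in Lorentzian signature \cite{Wald}.

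The group actions are described in \S2, and the local solutions in \S3. This material is known (compare \cite{EW,Buz,VZ,But,Don}), and we include short proofs to keep the article self-contained. The new argument, and the proof of Theorem \ref{main}, are in \S4.

\section{The cohomogeneity one actions}

Regard $\SU$ as the unit quaternions, and define left-invariant one-forms by $q^{-1}dq=\omega_1\ii+\omega_2\mathbf j+\omega_3\mathbf k$. The group acts by left multiplication on $\R^4=\mathbb H$ and on
\[
\On=(\SU\times\mathbb C)/\!\sim,\qquad(qe^{\ii\theta},z)\sim(q,e^{\ii n\theta}z).
\]
The singular orbit is the origin or the zero section. The remaining points have the form $tq$ or $[q,t]$ with $t>0$, and $t^2$ is smooth on $M$. We consider potentials $u=u(t)$ and metrics
\begin{equation}\label{metric}
g=dt^2+f_1(t)^2\omega_1^2+f_2(t)^2\omega_2^2+f_3(t)^2\omega_3^2.
\end{equation}
Replacing $q$ with $qe^{\ii\theta}$ changes $\omega_1$ to $\omega_1+d\theta$ and $\sigma:=\omega_2+\ii\omega_3$ to $e^{-2\ii\theta}\sigma$. Thus (\ref{metric}) descends to the principal orbits $\SU/\mathbb Z_n$ of $\On$ if $m:=4/n$ is an integer or if $f_2=f_3$. When $f_2=f_3$, it is $\UU$-invariant.

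\begin{lemma}\label{smooth}
The metric (\ref{metric}) extends smoothly over the singular orbit if there are smooth functions $\phi_1,\phi_2,\phi_3$ of $t^2$ such that, for small $t$,
\begin{itemize}
\item on $\R^4$: $f_i^2=t^2+t^4\phi_i$ for each $i$; or
\item on $\On$: $f_1^2=n^2t^2+t^4\phi_1$ and $f_{2,3}^2=\phi_2\pm t^m\phi_3$, where $\phi_2(0)>0$, and $\phi_3=0$ unless $m\in\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\R^4$, $g$ is the Euclidean metric plus $\sum\phi_i(t^2\omega_i)^2$, and the forms $t^2\omega_i$ have linear coefficients. On $\On$, write $z=te^{\ii\theta}$, so that $[q,z]=[qe^{\ii\theta/n},t]$. The pullback of $g$ by the submersion $(q,z)\mapsto[q,z]$ is therefore
\[
|dz+\ii nz\omega_1|^2+\phi_1\big(|z|^2\omega_1+\tfrac1n\operatorname{Im}(\bar z\,dz)\big)^2+\phi_2|\sigma|^2+\phi_3\operatorname{Re}(\bar z^m\sigma^2).
\]
This is smooth, and at $z=0$ it is positive semidefinite of rank four.
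\end{proof}

\section{The initial value problem for $\SU$-invariant expanders}

\subsection{The equations}

Throughout, $\{i,j,k\}=\{1,2,3\}$. Set
\[
L_i=\frac{f_i'}{f_i},\qquad R_i=\frac{f_i}{f_jf_k},\qquad N_i=L_j+L_k-L_i,\qquad H=L_1+L_2+L_3,\qquad\xi=H-u'.
\]
The orbits have principal curvatures $L_i$ and, by \cite[\S4]{Mil}, Ricci eigenvalues
\[
r_i=2R_i^2-2(R_j-R_k)^2.
\]
Both $\Ric(g)$ and $\Hess u$ are diagonal in the orthonormal coframe $dt,f_i\omega_i$, because right multiplication by $\ii$, $\mathbf j$ or $\mathbf k$ preserves (\ref{metric}) and changes the signs of two of the $\omega_i$. By the usual hypersurface formulas (see \cite[\S1]{BDGW}), the entries of $\Ric(g)$ are $-H'-|L|^2$ and $r_i-L_i'-HL_i$, where $|L|^2=\sum L_i^2$, and those of $\Hess u$ are $u''$ and $u'L_i$. Hence (\ref{soliton}) becomes
\begin{equation}\label{ode}
\xi'=1-|L|^2,\qquad DL_i=1+r_i,\qquad R_i'=-N_iR_i,\qquad\text{where }Dy:=y'+\xi y.
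\end{equation}
Conversely, a solution of (\ref{ode}) with all $R_i>0$ gives a solution of (\ref{soliton}) through $f_i^2=1/(R_jR_k)$ and $u'=H-\xi$.

We have $\mu Dy=(\mu y)'$ for $\mu=\exp\int\xi$. This gives two comparison principles; the second follows by applying the first to $C\varphi\pm y$ for a large constant $C$.
\begin{itemize}
\item[(C1)] If $y(t_0)>0$ and $Dy\geq0$ on $[t_0,t_1]$, then $y>0$ on $[t_0,t_1]$.
\item[(C2)] If $\varphi$ and $D\varphi$ are positive for all large $t$, and $Dy=O(D\varphi)$ as $t\to\infty$, then $y=O(\varphi)$.
\end{itemize}

\subsection{Short-time solutions}

We use a classical lemma of Briot--Bouquet type.

\begin{lemma}\label{BB}
Let $F(x,y)$ be a polynomial map $\R\times\R^N\to\R^N$. Suppose that $F(0,y_0)=0$ and that $J=\partial_yF(0,y_0)$ has no positive eigenvalue. Then exactly one convergent power series $y$ in $t^2$ solves $ty'=F(t^2,y)$ with $y(0)=y_0$. As $y_0$ varies locally among such points, $y$ varies continuously on a common interval.
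\end{lemma}

\begin{proof}
For $z=y-y_0=\sum_{l\geq1}z_lt^{2l}$, the equation is $(t\partial_t-J)z=G(t^2,z)$, where each monomial of $G$ is divisible by $t^2$ or at least quadratic in $z$. The operator on the left multiplies $z_l$ by $2l-J$, and these matrices have uniformly bounded inverses. So the $z_l$ are determined recursively. The norm $\|z\|=\sum|z_l|\varepsilon^{2l}$ is submultiplicative on components, so on the ball $\|z\|\leq\varepsilon^{3/2}$ the map $(t\partial_t-J)^{-1}G$ has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon^{3/2})$, locally uniformly in $y_0$. For small $\varepsilon$ it is a contraction of this ball which depends continuously on $y_0$.
\end{proof}

The parameters $p\in\R^d$ are as follows. On $\R^4$, take $p=(a_1,a_2,a_3)$ and put $\alpha=1-3(a_1+a_2+a_3)$ and $\nu=3$. On $\On$, take $p=(\alpha,\beta,\gamma)$, with $\gamma=0$ unless $n\in\{1,2,4\}$, and put $\nu=1$. We call $p$ \emph{admissible} if $\alpha\geq0$ and, on $\On$, $\beta>0$.

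\begin{lemma}\label{local}
Each $p\in\R^d$ determines a maximal solution of (\ref{ode}) on an interval $(0,T)$, depending continuously on $p$, such that:
\begin{itemize}
\item $t\xi$ and $v:=\xi-H$ are analytic at $0$, with $t\xi\to\nu$ and $v=\alpha t+O(t^3)$;
\item if $p$ is admissible, then all $R_i>0$ and $(g,u)$ is a smooth soliton on $\{t<T\}\subseteq M$;
\item if $a_1=a_2=a_3$, then $L_1=L_2=L_3$ and $R_1=R_2=R_3$; and
\item if $\gamma=0$, then $L_2=L_3$ and $R_2=R_3$, while if $\beta=0$, then $R_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\R^4$, substitute $\xi=3/t+tX$, $L_i=1/t+tA_i$ and $R_i=1/t+tP_i$ in (\ref{ode}) to get
\begin{align*}
tX'&=1-X-2(A_1+A_2+A_3)-t^2(A_1^2+A_2^2+A_3^2),\\
tA_i'&=1-X-4A_i+4P_i+t^2\big(2P_i^2-2(P_j-P_k)^2-XA_i\big),\\
tP_i'&=-2P_i+(1+t^2P_i)(A_i-A_j-A_k).
\end{align*}
The right sides vanish at $t=0$ for the initial values
\[
A_i=a_i,\qquad P_i=\tfrac12(a_i-a_j-a_k),\qquad X=1-2(a_1+a_2+a_3).
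\]
The matrix $J$ preserves the vectors whose $A_i$ and $P_i$ are independent of $i$, and also those with $X=\sum A_i=\sum P_i=0$. It acts on these two subspaces through
\[
\begin{pmatrix}-1&-6&0\\-1&-4&4\\0&-1&-2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-4&4\\2&-2\end{pmatrix},
\]
with eigenvalues $0,-3,-4$ and $0,-6$.

On $\On$, substitute
\[
\xi=\frac1t+tX,\quad L_1=\frac1t+tA,\quad L_{2,3}=tB\pm t^{m-1}Y,\quad R_1=tP,\quad R_{2,3}=\frac Qt\pm t^{m-1}Z
\]
to get
\begin{align*}
tP'&=t^2P(A-2B),\\
tQ'&=-t^2AQ+2t^{2m}YZ,\\
tB'&=1-2B+4PQ-t^2(XB+2P^2),\\
tY'&=-mY+8QZ-t^2(XY+4PZ),\\
tZ'&=-mZ+2QY-t^2AZ,\\
tX'&=1-X-2A-2t^{2m-2}Y^2-t^2(A^2+2B^2),\\
tA'&=1-X-2A-8t^{2m-2}Z^2+t^2(2P^2-XA).
\end{align*}
If $m\notin\mathbb Z$, set $Y=Z=0$ and discard their equations. The right sides are then polynomial in $t^2$ and the unknowns for every $n$. They vanish at $t=0$ for the initial values
\begin{equation}\label{data}
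\begin{gathered}
P=\beta,\qquad Q=\frac1n,\qquad B=\frac12+\frac{2\beta}n,\qquad Y=2Z=\frac{2\gamma}n,\\
A=\tfrac13(1-\alpha-2B-8\epsilon Z^2),\qquad X=\alpha+A+2B,
\end{gathered}
\end{equation}
where $\epsilon=1$ if $n=4$ and $\epsilon=0$ otherwise. Here $J$ is block triangular. Its blocks $(P,Q)$, $(B)$, $(Y,Z)$ and $(X,A)$ have eigenvalues $(0,0)$, $(-2)$, $(0,-2m)$ and $(0,-3)$.

In both cases Lemma \ref{BB} gives a solution for small $t$, and we continue it as a solution of the regular system (\ref{ode}). The first claim is read off from the initial values. The last two follow from uniqueness, by permuting indices or, for $\beta=0$, from the equation for $P$. If $p$ is admissible, each $R_i$ is positive for small $t$ and stays so by (\ref{ode}). Since $u'=-v$ is odd, $u$ is analytic in $t^2$. Finally, Lemma \ref{smooth} applies because $f_i^2=t^2/\big((1+t^2P_j)(1+t^2P_k)\big)$ on $\R^4$, while on $\On$
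\[
f_1^2=\frac{t^2}{Q^2-t^{2m}Z^2},\qquad f_{2,3}^2=\frac{Q\pm t^mZ}{P(Q^2-t^{2m}Z^2)}.\qedhere
\]
\end{proof}

The sign of $v$ is controlled by the well-known conservation law for gradient solitons, as in \cite{BDGW}. Put $S=r_1+r_2+r_3$ and $W=\xi^2-|L|^2-S-2$. From (\ref{ode}),
\[
S'=-4\sum R_i(R_j+R_k-R_i)N_i=-2\sum r_iL_i,
\]
and it follows that
\begin{equation}\label{cons}
Dv=W,\qquad W'=2v.
\end{equation}

\begin{lemma}\label{sign}
If $\alpha=0$, then $v=W=0$. If $\alpha>0$, then $v>0$ and $W>(\nu+1)\alpha$ on $(0,T)$.
\end{lemma}

\begin{proof}
Let $\alpha=0$. If $v$ vanished to a finite order $l\geq2$ at $0$, then $(Dv)'=2v$ would vanish to order exactly $l-2$, which is absurd. So $v=0$ by analyticity. If $\alpha>0$, then $v>0$ for small $t$ and $W\to(\nu+1)\alpha$ as $t\to0$. As long as $v$ is positive, $W=Dv$ increases, so (C1) rules out a first zero of $v$.
\end{proof}

\section{Complete $\SU$-invariant expanding solitons}

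\subsection{A preserved inequality}

By (\ref{ode}),
\begin{equation}\label{key}
DN_i=1+r_j+r_k-r_i=1-6R_i^2+4R_i(R_j+R_k)+2(R_j-R_k)^2.
\end{equation}
The last two terms are non-negative when $p$ is admissible. This leads to the condition
\begin{equation}\label{trap}
N_i>0\qquad\text{and}\qquad6R_i^2<1.
\end{equation}

\begin{definition}
Let $\mathcal U\subseteq\R^d$ be the set of parameters whose solution satisfies (\ref{trap}) for $i=1,2,3$ at some time. Let $\Omega$ be the set of admissible parameters in $\mathcal U$.
\end{definition}

The inequalities are strict, so $\mathcal U$ is open by continuous dependence.

\begin{lemma}\label{preserved}
Let $p$ be admissible and fix $i$. If (\ref{trap}) holds at $t_0$, then it holds on $[t_0,T)$, and $DN_i\geq1-6R_i(t_0)^2>0$ there.
\end{lemma}

\begin{proof}
As long as $N_i$ is positive, $R_i$ decreases, and (\ref{key}) gives the stated bound on $DN_i$. By (C1), $N_i$ has no first zero after $t_0$.
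\end{proof}

In the next lemma we allow $\beta=0$.

\begin{lemma}\label{long}
Let $\alpha\geq0$. Suppose that on some interval $[t_0,T)$, for every $i$, $L_i$ is positive, $R_i$ is bounded and $DN_i\geq c$ for a constant $c>0$. Then $T=\infty$, and there is a $\delta>0$ such that, for large $t$,
\[
L_i=O(1),\qquad0<\xi=O(t),\qquad N_i\geq\delta/t\qquad\text{and}\qquad R_i=O(t^{-\delta}).
\]
In particular, $p\in\mathcal U$.
\end{lemma}

\begin{proof}
By Lemma \ref{sign}, $\xi\geq H>L_i>0$. Hence $L_i'\leq C-L_i^2$ for a constant $C$, and $L_i$ is bounded. Also $\xi'\leq1$, so $T=\infty$ and $\xi=O(t)$. Since $\mu$ increases, $(\mu N_i)'\geq c\mu(t_0)$, so $N_i$ is eventually positive. Now $D(1/t)=O(1)=O(DN_i)$, and (C2) gives $N_i\geq\delta/t$. Integrating $R_i'=-N_iR_i$ finishes the proof.
\end{proof}

\begin{corollary}\label{complete}
An admissible $p$ lies in $\Omega$ if and only if $T=\infty$ and all $R_i\to0$. In that case the hypotheses of Lemma \ref{long} hold, and $(g,u)$ is a complete soliton on $M$.
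\end{corollary}

\begin{proof}
If $p\in\Omega$, then Lemma \ref{preserved} and $2L_i=N_j+N_k$ give the hypotheses of Lemma \ref{long}. The metric is complete because $t$, the distance to the compact singular orbit, is proper. Conversely, a positive function $R_i$ that tends to $0$ has negative derivative at arbitrarily large times. So each index satisfies (\ref{trap}) at some time, and hence at all later times.
\end{proof}

\subsection{The symmetric solutions}

Lemma \ref{long} also shows that $\Omega$ is not empty.

\begin{lemma}\label{seeds}
For every $\alpha\geq0$, the set $\mathcal U$ contains the parameter with $a_1=a_2=a_3$ on $\R^4$, and the parameter with $\beta=\gamma=0$ on $\On$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, all three $r_i$ equal $2R_1^2$ in the first case and $0$ in the second. Thus $DL_i\geq1$ and $DN_i\geq1$. Each $L_i$ is positive for small $t$ (note that $B(0)=1/2$), and stays positive by (C1). In both cases every non-zero $R_i$ satisfies $R_i'=-L_1R_i$, so it is bounded away from $t=0$. Now apply Lemma \ref{long}.
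\end{proof}

\subsection{Asymptotics of the Einstein metrics}

\begin{lemma}\label{einstein}
If $p\in\Omega$ and $\alpha=0$, then $g$ is Einstein, each $e^{-t/\sqrt3}f_i$ has a positive limit, and the sectional curvatures tend to $-1/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{sign}, $u$ is constant and $\xi=H$, which is bounded for large $t$. So $D(1)=\xi=O(DN_i)$, and (C2) gives $N_i\geq\delta$ for some $\delta>0$ and all large $t$. Hence $R_i=O(e^{-\delta t})$ and $\xi=\sum N_i\geq3\delta$. For $\varphi=e^{-2\delta t}$ we then have $D\varphi\geq\delta\varphi$ and $D(L_i-L_j)=r_i-r_j=O(\varphi)$, so $L_i-L_j=O(\varphi)$ by (C2). The identity $W=0$ now reads $6L_i^2=2+O(\varphi)$. Thus $L_i=1/\sqrt3+O(\varphi)$, and integration gives the limit of $e^{-t/\sqrt3}f_i$.

Moreover, $L_i'=1+r_i-\xi L_i\to0$. By the Gauss, Codazzi and Riccati equations, the curvature components in the coframe $dt,f_i\omega_i$ are fixed polynomials in the $L_i'$, $L_i$ and $R_i$. They therefore converge to their values at $L_i'=R_i=0$, $L_i=1/\sqrt3$, which are those of the hyperbolic metric $dt^2+e^{2t/\sqrt3}g_{\R^3}$.
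\end{proof}

\subsection{Asymptotics of the non-Einstein solitons}

We write $y=O_\infty(s^{-b})$ if $y^{(l)}=O(s^{-b-l})$ for every $l\geq0$.

\begin{lemma}\label{conical}
If $p\in\Omega$ and $\alpha>0$, then $(g,u)$ is asymptotically conical.
\end{lemma}

\begin{proof}
\textbf{Step 1: The growth of $\xi$.} By Lemma \ref{sign}, $D(1/t)=O(1)=O(Dv)$, so $1/t=O(v)$ by (C2). Then $W\to\infty$ by (\ref{cons}). As $L_i$ and $R_i$ are bounded, the definition of $W$ shows that $\xi\to\infty$. Now $L_i'\leq C-\xi L_i$ forces $L_i\to0$, so $\xi'\to1$. Consequently $D(t^{-b})\sim t^{1-b}$ for every $b$, and (C2) becomes
\begin{equation}\label{gain}
Dy=O(t^{1-b})\quad\Longrightarrow\quad y=O(t^{-b}).
\end{equation}
In particular $L_i=O(1/t)$, so $\xi'=1+O(t^{-2})$. Hence $\xi=s+\eta$, where $s$ is $t$ plus a constant and $\eta=O(1/s)$.

\textbf{Step 2: The cone.} With $y_i=L_i-1/s$, the system (\ref{ode}) reads
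\begin{equation}\label{end}
\eta'=-|L|^2,\qquad R_i'=-N_iR_i,\qquad Dy_i=r_i+s^{-2}-\eta/s.
\end{equation}
We may take $\delta\leq1$ in Lemma \ref{long}. Then (\ref{gain}) gives $y_i=O(s^{-1-2\delta})$. So $y_i=(\log(f_i/s))'$ is integrable, and $f_i/s$ has a limit $c_i>0$. Therefore $R_i=O(1/s)$, and (\ref{gain}) now gives $y_i=O(s^{-3})$.

\textbf{Step 3: Derivatives.} We claim that $\eta,R_i=O_\infty(s^{-1})$ and $y_i=O_\infty(s^{-3})$. Let $l\geq1$, and assume the bounds for derivatives of order less than $l$. Differentiating the first two equations of (\ref{end}) $l-1$ times gives the bounds for $\eta^{(l)}$ and $R_i^{(l)}$. In particular, $\xi^{(a)}=O(s^{1-a})$ for $a\leq l$. Differentiating the third equation $l$ times gives
\[
D\big(y_i^{(l)}\big)=(r_i+s^{-2}-\eta/s)^{(l)}-\sum_{a=1}^l\binom la\xi^{(a)}y_i^{(l-a)}=O(s^{-2-l}),
\]
and (\ref{gain}) completes the induction.

It follows that $f_i=c_is(1+O_\infty(s^{-2}))$. Also, $v-s=\eta-H\to0$ and
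\[
(v-s)'=-\sum(L_i'+L_i^2)=-\sum(y_i'+2y_i/s+y_i^2)=O_\infty(s^{-4}).
\]
Since $u'=-v$, we can add a constant to $u$ so that $-2u=s^2+O_\infty(s^{-2})$. Then $\rho:=\sqrt{-2u}=s+O_\infty(s^{-3})$ is a coordinate near infinity. For $g_C=d\rho^2+\rho^2\sum c_i^2\omega_i^2$, the components of $g-g_C$ in the coframe $d\rho,\rho\omega_i$ are $O_\infty(\rho^{-2})$. By scaling, the $l$-th covariant derivatives of this coframe on the cone are $O(\rho^{-l})$, which proves (\ref{AC}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\mathcal U$ is open, $\Omega$ is relatively open in the half-space $\{\alpha\geq0\}$. By Lemma \ref{seeds}, it contains all admissible parameters in a ball about $(\frac19,\frac19,\frac19)$ on $\R^4$, and in a ball about $0$ on $\On$. So it meets $\{\alpha=0\}$ and $\{\alpha>0\}$ in non-empty open sets of dimensions $d-1$ and $d$. The solitons are complete by Corollary \ref{complete}, and they are $\UU$-invariant when $\gamma=0$. The volume of the orbit at distance $t$ is a fixed multiple of $f_1f_2f_3$, so parts 1 and 2 follow from Lemmas \ref{einstein} and \ref{conical}.

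It remains to recover $p$ from the isometry class of $g$. Let $\kappa\in\{-1/3,0\}$ be the limit of the sectional curvatures, and let $\psi$ be the squared norm of the difference between the curvature tensor and the tensor of constant curvature $\kappa$. It is an analytic function of $t>0$ that tends to $0$. If $\psi$ vanishes identically, the simply-connected manifold $M$ is Euclidean or hyperbolic space, the orbits are geodesic spheres, and all $a_i=-\kappa/3$. Otherwise $\psi$ is constant on no interval, so the orbits are the components of its level sets. Then $g$ determines the singular orbit, the distance $t$ to it, and the unordered principal curvatures $L_i(t)$. On $\R^4$, their expansions at $t=0$ give the $a_i$ up to order. On $\On$ they give $B(0)$, $|Y(0)|$ and $A(0)$, and hence $\beta$, $|\gamma|$ and $\alpha$ by (\ref{data}).
\end{proof}

\begin{remark}\label{same}
The families in \cite[\S4]{Don} are defined by the limits $(L_i,R_i)\to(1/\sqrt3,0)$ when $\alpha=0$, and $(1/\xi,L_i,R_i)\to0$ when $\alpha>0$. By Corollary \ref{complete} and the proofs of Lemmas \ref{einstein} and \ref{conical}, their union is exactly $\Omega$, up to the order of the $a_i$ and the sign of $\gamma$.
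\end{remark}

\begin{remark}
The threshold $1/\sqrt6$ in (\ref{trap}) cannot be raised. The complex hyperbolic metric has $f_2=f_3=\sqrt6\sinh(t/\sqrt6)$ and $f_1=f_2\cosh(t/\sqrt6)$. Here $R_2$ and $R_3$ decrease to $0$, while $R_1$ decreases to exactly $1/\sqrt6$, and the conclusion of Lemma \ref{einstein} fails.
\end{remark}

\end{document}
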